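\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\CI}{\mathcal I}
\newcommand{\CK}{\mathcal K}
\newcommand{\hG}{\hat G}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\LG}{{}^LG}
\newcommand{\ad}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\cInd}{\operatorname{c-Ind}}

\title[Ramification and temperedness of local parameters]{Ramification and temperedness of local parameters: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gan, Harris and Sawin proved two theorems on Genestier--Lafforgue parameters. The parameter of a tempered representation has a unique essentially tempered refinement. The parameter of a compactly induced supercuspidal representation of an unramified group is ramified if it is pure, and wildly ramified if the inducing subgroup is sufficiently small. We give simpler proofs of both theorems. For the first we approximate by cusp forms, and need neither Kloosterman sheaves nor a trace formula. For the second we transfer a torus weight of the inducing representation to a second point of $\PP^1$. This removes all computation with Frobenius traces, and weakens the hypothesis $q>5$ to $q>3$.
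\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F=k(\!(t)\!)$, where $k$ is a field with $q$ elements and characteristic $p$, and let $G$ be a connected reductive $F$-group. Choose a prime $\ell\ne p$ and identify $\overline{\QQ}_\ell$ with $\CC$. Genestier and Lafforgue \cite{GLa} assign to each irreducible smooth representation $\pi$ of $G(F)$ a semisimple parameter $\CL^{ss}(\pi):W_F\to\LG$. According to the local Langlands conjecture, it should arise from an L-parameter $\psi:W_F\times SL_2(\CC)\to \LG$ by the rule
\begin{equation}\label{E:ss}
\psi^{ss}(w)=\psi(w,d_w),\qquad d_w=\operatorname{diag}(|w|^{1/2},|w|^{-1/2}).
\end{equation}
One calls $\psi$ \emph{tempered} if $\psi(W_F)$ is bounded, and \emph{essentially tempered} if it is bounded modulo $Z(\hG)$. This paper gives new proofs of the two main results of Gan, Harris and Sawin \cite{GHS}. The first applies in particular to the discrete series.

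\begin{thm}\label{T:temp}
For every irreducible essentially tempered representation $\pi$ of $G(F)$ there is an essentially tempered L-parameter $\CL(\pi)$, unique up to conjugacy, with $\CL(\pi)^{ss}=\CL^{ss}(\pi)$.
\end{thm}

The second uses two definitions from \cite{GHS}. A semisimple parameter is \emph{pure} if, in a faithful representation of $\LG$, its Frobenius eigenvalues are Weil numbers of a single weight. A subgroup of a parahoric subgroup is \emph{sufficiently small} if its image in the reductive quotient meets $B(k)$ trivially for some Borel $k$-subgroup $B$ of that quotient.

\begin{thm}\label{T:main}
Let $G$ be unramified and not a torus. Let $\pi=\cInd_U^{G(F)}\tau$ be irreducible and supercuspidal, where $U$ is open and compact modulo the center.

\smallskip\noindent
{\rm(i)} If $q>3$ and $\CL^{ss}(\pi)$ is pure, then $\CL^{ss}(\pi)=\CL(\pi)$ is ramified.

\smallskip\noindent
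{\rm(ii)} If $q>2$ and $U$ is sufficiently small, then $\CL^{ss}(\pi)$, and with it $\CL(\pi)$, is wildly ramified.

\smallskip\noindent
In both cases the ramification survives in $\LG/Z(\hG)$.
\end{thm}

These statements compare with those of \cite{GHS} as follows.
\begin{itemize}
\item Theorem \ref{T:temp} is their Theorem 1.2 together with Corollary 1.3. Their preprint assumes $p>3$, but the published statement does not, so only the proof is new here.
\item Theorem \ref{T:main} contains their Theorem 1.4 and its refinements, Theorems 7.1 and 8.1. They prove (i) for $q>5$.
\item Our references to their numbering, and our descriptions of their proofs, are to the 2021 preprint. We use none of their results.
\end{itemize}

For $GL(n)$ both theorems follow from \cite{LRS}. When $G$ is tame and $p$ does not divide the order of the Weyl group, Cotner and Feng \cite{CF} have recently computed the whole inertial parameter of a supercuspidal representation. Their work is much more precise than Theorem \ref{T:main} in that range, and rests on Yu's construction and on modular functoriality.

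\smallskip
We outline the proof of Theorem \ref{T:main}(i). In \cite{GHS}, $\pi$ is placed at all $q-1$ rational points of $\Gm\subset\PP^1$. If its parameter is pure and unramified, the resulting local system is split into rank one pieces using the theory of weights. The Frobenius traces of a tensor induction are then computed by Kummer theory, and a character sum gives a contradiction.

We place $\pi$ at the point $1$ only. With suitable Iwahori levels at $0$ and $\infty$, the rational points of the level group form a finite torus $T(k)$. Cuspidality forces a nontrivial character $\eta$ of $T(k)$ to occur in the inducing representation. Hence there is a cusp form with the trivial character at $0$ and the character $\eta^{-1}$ at $\infty$. If $\CL^{ss}(\pi)$ were pure and unramified, we would obtain a tame local system on $\Gm$ whose monodromy is unipotent at $0$ but not at $\infty$. No such local system exists.

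The framework here is due to Gan, Harris and Sawin. This includes Poincar\'e series on $\PP^1$, which build on \cite{GLo}, and the choice of points in an apartment with sum zero. They also compare inertia at $0$ and $\infty$, in their proof of (ii) and in their treatment of $GL(n)$, where a character of a finite stabilizer is cancelled at $\infty$. The new point is that one nontrivial weight already proves (i). Our proof of (ii) has the same outline as theirs. In both parts we replace their estimates on matrix entries by the familiar device of conjugating by a fractional power of the uniformizer (compare \cite{RY}).

For Theorem \ref{T:temp}, the proof in \cite{GHS} makes a global parameter irreducible by means of the Kloosterman sheaves of Heinloth, Ng\^o and Yun. It reaches the discrete series through a trace formula argument of Beuzart-Plessis. We allow the global parameter to be reducible, and show that its weights can be made arbitrarily small. The approximation we use is a form of the principle of Burger, Li and Sarnak \cite{BLS}, and the same Poincar\'e series occur in \cite[Lemme 1.4]{GLa}. Transporting temperedness between places by weights is also a known idea; see \cite{CH}.

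\smallskip
The results we quote are collected in \S\ref{S:param}, and Theorem \ref{T:temp} is proved in \S\ref{S:temp}. The ramification statements do not depend on \S\ref{S:temp}. They are prepared in \S\S\ref{S:loc}--\ref{S:open} and proved in \S\ref{S:i} and \S\ref{S:ii}.

\section{Global and local parameters}\label{S:param}

We form $\LG$ with the Galois group of a finite splitting field, taken to be a constant field extension when $G$ is defined over $k$. We fix a faithful representation $\LG\subset GL(V)$, to which traces and eigenvalues refer unless we say otherwise. Frobenius elements are geometric.

A smooth representation, irreducible or not, is \emph{cuspidal} if its proper Jacquet modules vanish. This property passes to subrepresentations. A unitary representation is \emph{tempered} if it is weakly contained in the regular representation.

\begin{thm}[V.~Lafforgue, Genestier--Lafforgue]\label{T:GL}\

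\noindent{\rm(a)} Let $G$ be semisimple over a global function field $K$, with a reductive model over an open subset $Y$ of the curve. Each cuspidal automorphic representation $\Pi$ has a continuous semisimple $\ell$-adic parameter $\rho_\Pi:\operatorname{Gal}(K^{sep}/K)\to\LG$. It is unramified at each $v\in Y$ with $\Pi_v^{G(\CO_v)}\ne0$. At every place $v$, the semisimplification of $\rho_\Pi|_{W_{K_v}}$ is $\CL^{ss}(\Pi_v)$.

\noindent{\rm(b)} The map $\CL^{ss}$ is compatible with normalized parabolic induction. For tori it is the Langlands correspondence.

\noindent{\rm(c)} Let $j:G'\to G$ be a homomorphism of reductive $F$-groups with normal image, and let $\pi$ be irreducible. The Bernstein center of $G'(F)$ acts on $\pi\circ j$ by a character, and the irreducible subquotients of $\pi\circ j$ have parameter ${}^Lj\circ\CL^{ss}(\pi)$.

\noindent{\rm(d)} For a $\hG$-invariant regular function $f$ on $(\LG)^n$ and $w_1,\dots,w_n\in W_F$, call $f(\phi(w_1),\dots,\phi(w_n))$ an \emph{invariant} of the parameter $\phi$. The invariants determine a semisimple $\phi$ up to conjugacy. Each invariant of $\CL^{ss}(\pi)$ is, as a function of $\pi$, an element of the Bernstein center.
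\end{thm}

See \cite[Th\'eor\`eme 0.1, Proposition 11.7, \S12]{Laf18} and \cite[Th\'eor\`emes 0.1 and 1.1, Remarque 1.2]{GLa}. Nonsplit groups are treated in the last section of \cite{GLa}. For tori see also \cite[Theorem I.9.6]{FS} and \cite{LH}.

The next result is needed only in \S\ref{S:temp}.

\begin{thm}[{\cite[VII.6]{Laf02}, \cite[1.3.4, 1.8.4]{De80}}]\label{T:weights}
An irreducible $\ell$-adic local system on a smooth curve over a finite field is pure of some real weight $a$, relative to the identification $\overline{\QQ}_\ell=\CC$. At any point of the complete curve, Frobenius has weight $a+i$ on the $i$th graded piece of the monodromy filtration.
\end{thm}

\section{Tempered parameters}\label{S:temp}

In the two lemmas below, $G$ is semisimple over a global function field $K$. Fix a maximal compact subgroup $\CK\subset\LG$ and a $\CK$-invariant Hermitian form on $V$.

\subsection{Weights of a global parameter}

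\begin{lemma}\label{L:weights}
Let $\Pi$ be cuspidal, and let $z,y$ be places with $\rho_\Pi$ unramified at $y$. Up to conjugacy,
\[
\CL^{ss}(\Pi_z)(w)=\psi^{ss}(w)\,|w|^{-X},
\]
where $\psi$ is an L-parameter mapping $W_{K_z}\times SU(2)$ into $\CK$ and $X\in\hg$ is Hermitian. The eigenvalues of $q_y^X$ are the absolute values of those of $\CL^{ss}(\Pi_y)(\Frob_y)$, where $q_y$ is the order of the residue field at $y$.
\end{lemma}

\begin{proof}
Write $V=\bigoplus V_i$ with $V_i$ irreducible under $\rho_\Pi$, of weight $a_i$. Let $X$ act on $V_i$ by $a_i/2$. Then $X$ commutes with $\rho_\Pi$. Moreover $q_y^X$ is the hyperbolic part of $\rho_\Pi(\Frob_y)$, so $X\in\hg$ and its eigenvalues are as claimed.

The Frobenius-semisimple Weil--Deligne parameter of $\rho_\Pi$ at $z$ takes values in the centralizer of $X$, which is reductive. It therefore corresponds to an L-parameter $\varphi$ commuting with $X$ \cite[Proposition 2.2]{GR}, and $\varphi^{ss}=\CL^{ss}(\Pi_z)$. By Theorem \ref{T:weights}, $\varphi(\Frob_z,1)$ has weight $a_i$ on $V_i$. Thus $\psi(w,g)=\varphi(w,g)|w|^X$ is tempered. The commuting groups $\psi(W_{K_z}\times SU(2))$ and $\exp(\sqrt{-1}\,\mathbb RX)$ are bounded, so an element of $\hG$ conjugates both into $\CK$.
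\end{proof}

\subsection{Approximation by cusp forms}

\begin{lemma}\label{L:approx}
Let $\Sigma$ be a finite set of places. For $v\in\Sigma$, let $\sigma_v$ be a smooth tempered representation of $G(K_v)$ on which the Bernstein center $\mathfrak Z_v$ acts by a character, and let $J_v$ be compact open with $\sigma_v^{J_v}\neq0$. There are cuspidal automorphic representations $\Pi_n$ such that $\Pi_{n,v}^{J_v}\neq0$ and $\zeta(\Pi_{n,v})\to\zeta(\sigma_v)$ for all $v\in\Sigma$ and $\zeta\in\mathfrak Z_v$.
\end{lemma}

\begin{proof}
Put $G_\Sigma=\prod_{v\in\Sigma}G(K_v)$, $J=\prod J_v$ and $\sigma=\bigotimes\sigma_v$. We first show that
\begin{equation}\label{E:norm}
\|\sigma(h)\|\le\sup_{\Pi\text{ cuspidal}}\|\Pi_\Sigma(h)\|\qquad(h\in C_c^\infty(G_\Sigma)).
\end{equation}
At a place $u\notin\Sigma$ where $G$ splits, choose a nonzero matrix coefficient $f_u$ of a supercuspidal representation, say of depth zero. Let $C$ be a compact open subgroup of the adelic group away from $\Sigma\cup\{u\}$. For $f\in C_c^\infty(G_\Sigma)$, the series
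\[
Pf(g)=\sum_{\gamma\in G(K)}(f\otimes f_u\otimes1_C)(\gamma g)
\]
is a cusp form, and $P$ commutes with the right regular action $R$ of $G_\Sigma$. Given $f$ and $h$, shrink $C$ until the series for $f$ and for $R(h)f$ have at most one nonzero term at each $g$. This is possible because $G(K)$ is discrete. Then $P$ multiplies the $L^2$-norms of $f$ and $R(h)f$ by the same positive constant. So $\|R(h)\|$ is at most the right side of \eqref{E:norm}. Finally $\|\sigma(h)\|\le\|R(h)\|$ by temperedness.

Let $e_J$ be the idempotent attached to $J$. The algebra generated by the $\mathfrak Z_ve_J$ is finitely generated \cite{Be}. Choose generators $h_1,\dots,h_m$, and subtract multiples of $e_J$ so that they annihilate $\sigma$. Take $M>\sum\|h_i\|_{L^1}^2$ and $h=Me_J-\sum h_i^*h_i$. Then $\|\sigma(h)\|=M$. If $\Pi_\Sigma^J=0$, then $\Pi_\Sigma(h)=0$. Otherwise $h_i$ acts on $\Pi_\Sigma^J$ by a scalar $h_i(\Pi)$, and $\|\Pi_\Sigma(h)\|=M-\sum|h_i(\Pi)|^2$. By \eqref{E:norm}, there is a sequence $\Pi_n$ with $\Pi_{n,\Sigma}^J\ne0$ along which every $h_i(\Pi_n)$ tends to $0$.
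\end{proof}

\subsection{Proof of Theorem \ref{T:temp}}

Let $G'$ be the derived group of $G$, and let $\phi'$ be the projection of $\phi=\CL^{ss}(\pi)$ to $\LG'$. We first construct a tempered $\psi'$ with $\psi'^{ss}=\phi'$.

Realize $G'$ over a global function field $K$ having a place $z$ with $K_z=F$ \cite[\S3]{GLo}. The restriction $\sigma_z$ of $\pi$ to $G'(F)$ is tempered, because the regular representation of $G(F)$ restricts to a multiple of that of $G'(F)$. By Theorem \ref{T:GL}(c), it has a Bernstein character with parameter $\phi'$. Choose a place $y\neq z$ at which the model of $G'$ is split reductive. Let $\sigma_y$ be the spherical constituent of the normalized induction of the trivial character. It is tempered and has trivial parameter.

Apply Lemma \ref{L:approx} with $\Sigma=\{z,y\}$ and $J_y=G'(\CO_y)$, and then apply Lemma \ref{L:weights} to each $\Pi_n$. We obtain
\[
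\CL^{ss}(\Pi_{n,z})(w)=\psi_n^{ss}(w)\,|w|^{-X_n}.
\]
By Theorem \ref{T:GL}(d), the invariants of these parameters tend to those of $\phi'$. Likewise the Frobenius eigenvalues at $y$ tend to $1$. Since $X_n$ is Hermitian, $X_n\to0$.

There are finitely many homomorphisms $SU(2)\to\CK$ up to conjugation by $\CK^0$. After conjugating and passing to a subsequence, we may therefore assume that all $\psi_n$ agree on $SL_2$. Their restrictions to $W_F$ have a cluster point in the compact space $\CK^{W_F}$. This gives a homomorphism $\psi'$ on $W_F\times SL_2(\CC)$ such that $\psi'(W_F)\subset\CK$ and $\psi'^{ss}$ has the same invariants as $\phi'$. If $w$ lies in the open subgroup of inertia on which $\phi'$ is trivial, then $\psi'(w)$ is unitary with trace $\dim V$, so $\psi'(w)=1$. Thus $\psi'$ is a tempered L-parameter. As $\psi'^{ss}$ is semisimple, we may conjugate so that $\psi'^{ss}=\phi'$.

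The kernel of $\hG\to\hG'$ is central, so $\psi'|_{SL_2}$ has a unique lift $\theta:SL_2\to\hG$. By uniqueness of the lift, each $\phi(w)\theta(d_w)^{-1}$ centralizes $\theta$. Hence
\[
\CL(\pi)(w,g)=\phi(w)\theta(d_w)^{-1}\theta(g)
\]
is an L-parameter. It is essentially tempered, and $\CL(\pi)^{ss}=\phi$.

For uniqueness, let $\psi$ be essentially tempered with $\psi^{ss}=\phi$. Modulo $Z(\hG)$, the element $\psi(1,d_{\Frob})$ is the hyperbolic part of $\phi(\Frob)$. So $\phi$ determines $\psi$ on the diagonal torus of $SL_2$, and then on $W_F$. By Mal'cev's theorem \cite[3.4.12]{CM}, two homomorphisms from $SL_2$ to the reductive group $Z_{\hG}(\psi(W_F))$ that agree on the diagonal torus are conjugate in that group. \qed

\section{Local systems on $\Gm$}\label{S:loc}

From now on $K=k(t)$ and all groups are defined over $k$. This is no restriction, as every unramified $F$-group comes from $k$. In this section $G$ is semisimple and $\Pi$ is a cuspidal automorphic representation. By Theorem \ref{T:GL}(a), $\CL^{ss}(\Pi_v)$ is unramified exactly when the inertia group $I_v$ acts unipotently through $\rho_\Pi$.

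\begin{lemma}\label{L:extend}
Suppose that $\CL^{ss}(\Pi_1)$ is unramified, and that $q^{-1}$ is not an eigenvalue of its Frobenius on $\hg$. Then $\rho_\Pi$ is unramified at the point $1$.
\end{lemma}

\begin{proof}
Since $I_1$ acts unipotently, it acts through its quotient $t_\ell:I_1\to\ZZ_\ell$, as $\exp(t_\ell\,\mathsf N)$ with $\mathsf N\in\hg$. The relation $\operatorname{Ad}\rho_\Pi(\Frob)\,\mathsf N=q^{-1}\mathsf N$ forces $\mathsf N=0$.
\end{proof}

\begin{lemma}\label{L:tame}
Suppose that $\rho_\Pi$ is unramified on $\Gm$, and that $\CL^{ss}(\Pi_0)$ and $\CL^{ss}(\Pi_\infty)$ are tame. If one of these is unramified, so is the other.
\end{lemma}

\begin{proof}
Wild inertia has finite image, so semisimplification does not change its action. Hence $\rho_\Pi$ is tame at $0$ and $\infty$. Every connected tame cover of $\mathbb G_{m,\bar k}$ is a Kummer cover, and so is totally ramified at both points. Therefore $\rho_\Pi(I_0)$ and $\rho_\Pi(I_\infty)$ both equal the geometric monodromy group.
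\end{proof}

\section{Unramified groups}\label{S:unr}

Let $G$ be reductive over $k$, with a maximal split torus $S$ and centralizer $T=Z_G(S)$. The letter $\alpha$ denotes an absolute root of $T$, with root homomorphism $u_\alpha$ over $\bar k$. No root is trivial on $S$. Let $\CO\subset F$ be the valuation ring, $\varpi$ a uniformizer, and $\bar\CO$ the valuation ring of an algebraic closure of $F$.

\subsection{Parahoric subgroups}

A point $x\in X_*(S)\otimes\QQ$ of the standard apartment defines a parahoric subgroup $G_x\subset G(F)$ with pro-$p$ radical $G_x^+$. Every parahoric subgroup is conjugate to one of these, and $G_0=G(\CO)$. Writing $x=\lambda/m$ with $\lambda\in X_*(S)$, put $\varpi^x=\lambda(\varpi^{1/m})$. Our signs are fixed by the generators in the proof below.

Let $H_x=H_{-x}\subset G$ be the reductive $k$-subgroup generated by $T$ and the $u_\alpha$ with $\langle\alpha,x\rangle\in\ZZ$. Call $x$ \emph{generic} if there is no such $\alpha$. In that case $H_x=T$ and $G_x$ is an Iwahori subgroup.

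\begin{lemma}\label{L:parahoric}
We have $\varpi^{-x}G_x\varpi^x\subset G(\bar\CO)$. Reducing $\varpi^{-x}g\varpi^x$ modulo the maximal ideal identifies the reductive quotient of $G_x$ with $H_x$. In particular it gives a surjection $r_x:G_x\to H_x(k)$ with kernel $G_x^+$, which is the identity on $T(k)$.
\end{lemma}

\begin{proof}
We use the standard description over the maximal unramified extension \cite[\S3]{Ti}. The parahoric subgroup is generated by the integral points of $T$ and the $u_\alpha(c)$ with $\operatorname{val}(c)\ge\langle\alpha,x\rangle$. Its radical is generated by the first congruence subgroup of $T$ and the $u_\alpha(c)$ for which the inequality is strict. The quotient has maximal torus $T$, and its roots are those of $H_x$. Now
\[
\varpi^{-x}u_\alpha(c)\varpi^x=u_\alpha(\varpi^{-\langle\alpha,x\rangle}c)
\]
is integral, and it reduces to $1$ unless $\operatorname{val}(c)=\langle\alpha,x\rangle$. So reduction kills the radical, and identifies the torus and root groups of the quotient with those of $H_x$. The formula also shows that this identification is independent of the choice of $\varpi^{1/m}$ and commutes with Frobenius.
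\end{proof}

\subsection{Characters of the finite torus}

\begin{lemma}\label{L:iwahori}
Let $\CI$ be an Iwahori subgroup and $\chi$ a character of $\CI/\CI^+\cong T(k)$. If an irreducible representation $\sigma$ has a nonzero $\chi$-eigenvector for $\CI$, then $\CL^{ss}(\sigma)$ is tame, and it is unramified if and only if $\chi=1$.
\end{lemma}

\begin{proof}
We may take $\CI=G_x$ with $x$ generic. The space $\sigma^{\CI^+}$ injects into the Jacquet module along a Borel subgroup containing $T$ \cite[Proposition 6.7]{MP}. So $\sigma$ embeds in a principal series induced from a character $\theta$ of $T(F)$ whose restriction to $T(\CO)$ is inflated from $\chi$. By Theorem \ref{T:GL}(b), $\CL^{ss}(\sigma)$ is the parameter of $\theta$. Over an unramified splitting field $E$, this becomes the parameter of $\theta\circ N_{E/F}$. The norm maps $T(\CO_E)$ onto $T(\CO)$ and preserves first congruence subgroups. The claim now follows from local class field theory.
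\end{proof}

\begin{lemma}\label{L:weight}
Let $G\neq1$ be semisimple and $q>3$. Then $T(k)$ is not central. If $\xi\ne0$ is a smooth representation of $G_x$ and $\cInd_{G_x}^{G(F)}\xi$ is cuspidal, then $T(k)$ acts nontrivially on $\xi$.
\end{lemma}

\begin{proof}
Let $\lambda\in X_*(S)$ be the coroot of a relative root of maximal length. It defines a proper parabolic subgroup, and its weights on the unipotent radical $N$ lie in $\{1,2\}$. Choose $\epsilon\in k^\times$ with $\epsilon^2\neq1$, and put $s=\lambda(\epsilon)$.

Let $N_2\subset N$ be the central subgroup of weight $2$. For $n\in N(F)$, conjugation by $ns$ acts on the vector groups $N/N_2$ and $N_2$ by $\epsilon$ and $\epsilon^2$. It therefore fixes no nontrivial element of $N$. In particular $s$ is not central. Since $(ns)^{q-1}$ lies in $N$ and commutes with $ns$, we also get $(ns)^{q-1}=1$.

Suppose that $\xi(s)=1$. For $n\in N(F)\cap G_x$ we then have $\xi(n)^{q-1}=\xi(ns)^{q-1}=1$. But $n$ has $p$-power order, so $\xi(n)=1$. Consequently the $N(F)$-invariant map
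\[
\cInd_{G_x}^{G(F)}\xi\longrightarrow\xi,\qquad f\longmapsto\int_{N(F)}f(n)\,dn,
\]
sends each $f$ supported in $G_x$ to a positive multiple of $f(1)$. This contradicts cuspidality.
\end{proof}

\section{Open compact subgroups and Poincar\'e series}\label{S:open}

We identify $K_0$, $K_1$ and $K_\infty$ with $F$ by means of the uniformizers $\varpi_0=t$, $\varpi_1=t-1$ and $\varpi_\infty=1/t$.

\subsection{Rational points}

Let $G$ be reductive over $k$. Given points $x_0,x_1,x_\infty\in X_*(S)\otimes\QQ$ with sum zero, put
\[
C(x_0,x_1,x_\infty)=G_{x_0}\times G_{x_1}\times G_{x_\infty}\times\prod_{v\ne0,1,\infty}G(\CO_v)\subset G(\ad_K).
\]

\begin{lemma}\label{L:const}
Let $\gamma\in G(K)\cap C(x_0,x_1,x_\infty)$.

\noindent{\rm(a)} If $x_0$ is generic, then $\gamma\in T(k)$.

\noindent{\rm(b)} If $x_1=0$, then $r_{x_0}(\gamma)=r_{x_\infty}(\gamma)$, and this element is trivial only if $\gamma=1$.
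\end{lemma}

\begin{proof}
Put $d=t^{x_0}(t-1)^{x_1}\in S(L)$, where $L$ is a finite extension of $\bar k(t)$. At a place of $L$ above $v\in\{0,1,\infty\}$, the element $d$ is $\varpi_v^{x_v}$ times an integral point of $S$. At $\infty$ this uses $x_0+x_1+x_\infty=0$. At all other places $d$ is integral. By Lemma \ref{L:parahoric}, $g=d^{-1}\gamma d$ is integral everywhere. It is thus a morphism from a projective curve to the affine variety $G$, so it is a constant $g\in G(\bar k)$.

In case (a), reduction above $0$ shows that $g$ is $S(\bar k)$-conjugate to $r_{x_0}(\gamma)\in T(k)$. So $g$ commutes with $d$, and $\gamma=g\in T(\bar k)\cap G(K)=T(k)$. In case (b) we have $d=\varpi_0^{x_0}=\varpi_\infty^{x_\infty}$, so both reductions equal $g$.
\end{proof}

\subsection{Poincar\'e series}

\begin{lemma}\label{L:poin}
Let $G$ be semisimple. Let $C=\prod C_v\subset G(\ad_K)$ be a compact open subgroup, and let $\xi=\bigotimes\xi_v$ be a smooth representation of $C$, with $\xi_v$ the trivial character for almost all $v$. Assume that
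\begin{itemize}
\item $\xi$ has a nonzero linear form $\mu$ invariant under $G(K)\cap C$;
\item $\cInd_{C_z}^{G(K_z)}\xi_z$ is cuspidal for some place $z$.
\end{itemize}
Then there is a cuspidal automorphic representation $\Pi$ with $\operatorname{Hom}_{C_v}(\xi_v,\Pi_v)\ne0$ for every $v$. In particular, $\Pi_z$ is a quotient of $\cInd_{C_z}^{G(K_z)}\xi_z$.
\end{lemma}

\begin{proof}
For $e\in\xi$, define a function $\Phi_e$ supported on $G(K)C$ by
\[
\Phi_e(\gamma c)=\mu(\xi(c)e)\qquad(\gamma\in G(K),\ c\in C).
\]
Then $e\mapsto\Phi_e$ is a nonzero $C$-map from $\xi$ to $C_c^\infty(G(K)\backslash G(\ad_K))$. If $e$ is a pure tensor, $\Phi_e$ lies in a $G(K_z)$-equivariant image of $\cInd\xi_z$. The value at a point of a proper constant term is a linear form invariant under the unipotent radical of a proper parabolic subgroup of $G(K_z)$. It therefore vanishes on that image, and every $\Phi_e$ is a cusp form. The space of cusp forms is semisimple, so we may project to an irreducible summand $\Pi$ on which the map is nonzero.
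\end{proof}

\section{Proof of Theorem \ref{T:main}(i)}\label{S:i}

\subsection{Passage to a semisimple group}\label{SS:red}

Let $G$, $U$, $\tau$ and $\pi$ be as in Theorem \ref{T:main}. Let $j:G'\to G$ be a central isogeny onto the derived group. The subgroup $U'=j^{-1}(U)$ of $G'(F)$ is compact and open. Since $G'(F)/U'$ injects into $G(F)/U$, the representation
\[
\pi'=\cInd_{U'}^{G'(F)}(\tau\circ j)
\]
embeds in $\pi\circ j$. It is cuspidal, because $j$ identifies the unipotent radicals of parabolic subgroups. By Theorem \ref{T:GL}(c), all its irreducible quotients have parameter $\phi'={}^Lj\circ\CL^{ss}(\pi)$. When $G'$ is simply connected, $\LG'=\LG/Z(\hG)$.

\subsection{Purity implies ramification}

Assume that $\CL^{ss}(\pi)$ is pure. Its Frobenius eigenvalues on $\hg\subset\operatorname{End}V$ then have absolute value $1$. So $\CL^{ss}(\pi)$, extended trivially to $SL_2$, is essentially tempered, and it equals $\CL(\pi)$ by uniqueness. The rest of (i) is a consequence of the following statement.

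\begin{thm}\label{T:i}
Let $q>3$, and take $G'$ simply connected. If $\phi'$ is unramified, then $q^{-1}$ is an eigenvalue of $\phi'(\Frob)$ on $\hg'$.
\end{thm}

\begin{proof}
All the notation of \S\ref{S:unr} and \S\ref{S:open} now refers to $G'$. A compact subgroup of $G'(F)$ lies in a parahoric subgroup, so after conjugation $U'\subset G'_{x_1}$ for some $x_1$. Put $\xi_1=\operatorname{Ind}_{U'}^{G'_{x_1}}(\tau\circ j)$, so that $\pi'=\cInd\xi_1$. By Lemma \ref{L:weight}, there are a character $\eta\ne1$ of $T(k)$ and a nonzero linear form $\mu$ on $\xi_1$ with
\[
\mu\circ\xi_1(s)=\eta(s)\mu\qquad(s\in T(k)).
\]

Choose $x_0$ such that both $x_0$ and $x_\infty=-x_0-x_1$ are generic, and let $C=C(x_0,x_1,x_\infty)$. Put $\xi_\infty=\eta^{-1}\circ r_{x_\infty}$, and $\xi_v=1$ for $v\ne1,\infty$. By Lemma \ref{L:const}(a), $G'(K)\cap C\subset T(k)$. So $\mu$, viewed as a form on $\bigotimes\xi_v$, is invariant under this group.

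Lemma \ref{L:poin} now gives a cuspidal $\Pi$, spherical outside $\{0,1,\infty\}$, with $\CL^{ss}(\Pi_1)=\phi'$. By Lemma \ref{L:iwahori}, $\CL^{ss}(\Pi_0)$ is unramified, while $\CL^{ss}(\Pi_\infty)$ is tame and ramified. By Lemma \ref{L:tame}, $\rho_\Pi$ must be ramified at $1$. The theorem follows from Lemma \ref{L:extend}.
\end{proof}

\section{Proof of Theorem \ref{T:main}(ii): wild ramification}\label{S:ii}

After conjugation, $U\subset G_x$ and $r_x(U)\cap B(k)=1$ for some $x$ and some Borel $k$-subgroup $B$ of $H_x$. Since $H_{-x}=H_x$, the same $B$ defines an Iwahori subgroup $\CI=r_{-x}^{-1}(B(k))$ of $G(K_\infty)$. Lemma \ref{L:const}(b), applied to $C(x,0,-x)$, gives
\begin{equation}\label{E:trivial}
G(K)\cap\Bigl(U\times\CI\times\prod_{v\ne0,\infty}G(\CO_v)\Bigr)=1.
\end{equation}

We use the notation of \S\ref{SS:red}. If $q>3$, take $G'$ to be the simply connected cover $G_{sc}$ of the derived group. If $q=3$, take $G'$ to be the quotient of $G_{sc}$ by the $2$-primary part of $\ker(G_{sc}\to G)$. In the second case $\LG'\to\LG/Z(\hG)$ has kernel a $2$-group, while wild inertia is pro-$3$. In either case it suffices to show that $\phi'$ is wildly ramified.

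Let $T'=j^{-1}(T)$, and let $Z=(\ker j)(K)=(\ker j)(k)$. Then $Z$ is a proper subgroup of $T'(k)$. For $q>3$ this follows from Lemma \ref{L:weight}. For $q=3$, the order of $Z$ is odd and that of $T'(k)$ is even.

Let $\CI'\subset G'(K_\infty)$ be the Iwahori subgroup attached to the same alcove as $\CI$, and put
\[
C=U'\times\CI'\times\prod_{v\ne0,\infty}G'(\CO_v).
\]
By \eqref{E:trivial}, $G'(K)\cap C\subset Z$, and $\tau\circ j$ is trivial on $Z$. So for every character $\chi$ of $T'(k)/Z$, Lemma \ref{L:poin} applies with $\xi_0=\tau\circ j$, $\xi_\infty=\chi$, and all other $\xi_v$ trivial. It gives a cuspidal $\Pi$, spherical on $\Gm$, such that $\CL^{ss}(\Pi_0)=\phi'$ and $\Pi_\infty$ has a nonzero $\chi$-eigenvector for $\CI'$.

Suppose that $\phi'$ is tame. By Lemmas \ref{L:tame} and \ref{L:iwahori}, $\phi'$ is unramified if and only if $\chi=1$. This is impossible, because $\phi'$ does not depend on $\chi$, and both $\chi=1$ and some $\chi\ne1$ are available. Hence $\phi'$, and therefore $\CL^{ss}(\pi)$, is wildly ramified. The same holds for $\CL(\pi)$, which agrees with $\CL^{ss}(\pi)$ on inertia by \eqref{E:ss}. \qed

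\begin{thebibliography}{Laf18}

\bibitem[Be]{Be} J.~Bernstein, \emph{Le ``centre'' de Bernstein}, r\'edig\'e par P.~Deligne, in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 1--32.

\bibitem[BLS]{BLS} M.~Burger, J.-S.~Li and P.~Sarnak, \emph{Ramanujan duals and automorphic spectrum}, Bull. Amer. Math. Soc. \textbf{26} (1992), 253--257.

\bibitem[CH]{CH} D.~Ciubotaru and M.~Harris, \emph{On the generalized Ramanujan conjecture over function fields}, arXiv:2204.06053.

\bibitem[CM]{CM} D.~Collingwood and W.~McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[CF]{CF} S.~Cotner and T.~Feng, \emph{Local Langlands functoriality for Yu's supercuspidals I, II}, arXiv:2609.16381 and arXiv:2609.16387.

\bibitem[De80]{De80} P.~Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[FS]{FS} L.~Fargues and P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

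\bibitem[GHS]{GHS} W.~T.~Gan, M.~Harris and W.~Sawin, \emph{Local parameters of supercuspidal representations}, with an appendix by R.~Beuzart-Plessis, Forum Math. Pi \textbf{12} (2024); preprint arXiv:2109.07737 (2021).

\bibitem[GLo]{GLo} W.~T.~Gan and L.~Lomel\'i, \emph{Globalization of supercuspidal representations over function fields and applications}, J. Eur. Math. Soc. \textbf{20} (2018), 2813--2858.

\bibitem[GLa]{GLa} A.~Genestier and V.~Lafforgue, \emph{Chtoucas restreints pour les groupes r\'eductifs et param\'etrisation de Langlands locale}, arXiv:1709.00978.

\bibitem[GR]{GR} B.~Gross and M.~Reeder, \emph{Arithmetic invariants of discrete Langlands parameters}, Duke Math. J. \textbf{154} (2010), 431--508.

\bibitem[Laf02]{Laf02} L.~Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. \textbf{147} (2002), 1--241.

\bibitem[Laf18]{Laf18} V.~Lafforgue, \emph{Chtoucas pour les groupes r\'eductifs et param\'etrisation de Langlands globale}, J. Amer. Math. Soc. \textbf{31} (2018), 719--891.

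\bibitem[LRS]{LRS} G.~Laumon, M.~Rapoport and U.~Stuhler, \emph{$\mathcal D$-elliptic sheaves and the Langlands correspondence}, Invent. Math. \textbf{113} (1993), 217--338.

\bibitem[LH]{LH} S.~D.~Li-Huerta, \emph{Local-global compatibility over function fields}, arXiv:2301.09711.

\bibitem[MP]{MP} A.~Moy and G.~Prasad, \emph{Jacquet functors and unrefined minimal $K$-types}, Comment. Math. Helv. \textbf{71} (1996), 98--121.

\bibitem[RY]{RY} M.~Reeder and J.-K.~Yu, \emph{Epipelagic representations and invariant theory}, J. Amer. Math. Soc. \textbf{27} (2014), 437--477.

\bibitem[Ti]{Ti} J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. \textbf{33}, Part 1, Amer. Math. Soc., 1979, 29--69.

\end{thebibliography}

\end{document}
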